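\documentclass[12pt,twoside,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}\newcommand{\bU}{\mathbf{U}}
\newcommand{\bJ}{\mathbf{J}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\tr}{^{\mathsf T}}
\newenvironment{statement}[1]
 {\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}

\begin{document}

\title[Invariant jets of order four]
{Invariant jet differentials of order four\\
by means of $2\times 2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Merker proved, with computer calculations of Gr\"obner bases, that the
Demailly-Semple bi-invariants of order 4 in dimension 4 are generated by
16 mutually independent polynomials subject to 41 syzygies. He deduced
the Schur bundle decomposition of the corresponding jet bundles. We give
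a short proof by hand, valid in every dimension $n\geqslant 3$. Twelve
of the generators are the entries of four $2\times2$ matrices. The
syzygies follow from the adjugate and Gram identities for these
matrices, and a comparison of degrees shows that the list is complete.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}[t]{11cm}
{\scriptsize
\centerline{\bf Table of contents}
\smallskip

{\bf 1.~Introduction\dotfill\pageref{S1}.}

{\bf 2.~Initial bi-invariants for jet level $\kappa=4$\dotfill\pageref{S2}.}

{\bf 3.~Sixteen bi-invariants and four matrices\dotfill\pageref{S3}.}

{\bf 4.~Forty-one syzygies\dotfill\pageref{S4}.}

{\bf 5.~Independence of the standard monomials\dotfill\pageref{S5}.}

{\bf 6.~Generation and normal form\dotfill\pageref{S6}.}

{\bf 7.~Schur bundle decomposition of ${\sf E}^n_{4,m}T_X^*$\dotfill\pageref{S7}.}

}
\end{minipage}
\end{center}

\section*{\S1.~Introduction}\label{S1}

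The conjectures of Kobayashi and of Green-Griffiths predict strong
restrictions on entire curves in a hypersurface $X\subset\PP^{n+1}(\C)$
of large degree. The approach of~\cite{GG80,Dem97} begins by looking for
algebraic differential equations that all such curves satisfy. These
equations come from sections of bundles of jet differentials. One way to
count the sections is to break the bundles into Schur bundles, and this
is a problem of invariant theory for a non-reductive group.

\subsection*{Invariants and bi-invariants}
Let $j^\kappa f=(f',\dots,f^{(\kappa)})$ be the $\kappa$-jet at the
origin of a germ $f=(f_1,\dots,f_n):(\C,0)\to(\C^n,0)$. A polynomial
${\sf P}$ is an {\sl invariant of weight $m$} if
\[
{\sf P}\big(j^\kappa(f\circ\phi)\big)=\phi'(0)^m\,{\sf P}(j^\kappa f)
\]
for every local biholomorphism $\phi$ of $(\C,0)$. These polynomials form
the fiber ${\sf E}^n_{\kappa,m}$ of the Demailly-Semple bundle
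${\sf E}^n_{\kappa,m}T_X^*$, and
${\sf E}^n_\kappa=\bigoplus_{m\geqslant0}{\sf E}^n_{\kappa,m}$ is an
algebra on which ${\sf GL}_n(\C)$ acts. An invariant is a {\sl
bi-invariant} if it is unchanged when a multiple of a component $f_i$ is
added to a later component $f_j$. The algebra ${\sf UE}^n_\kappa$ of
bi-invariants is thus spanned by the vectors of highest weight.

\subsection*{Known descriptions}
Order $2$ was described by Demailly~\cite{Dem97}, and order $3$ by
Rousseau~\cite{Rou06}. For order $4$ on surfaces, see~\cite{Mer08}.
Merker~\cite{Mer10} settled order $4$ in dimensions $3$ and $4$, and his
result was applied to algebraic degeneracy in~\cite{DMR10}. B\'erczi and
Kirwan~\cite{BK12} study finite generation in arbitrary order by
geometric methods. For the explicit structure in order $4$ we know of no
proof other than Merker's. The recent work of Diverio~\cite{Div26}, for
instance, takes Merker's list as its input, and notes that its
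polarizations generate ${\sf E}^n_4$ for all $n\geqslant4$.

\subsection*{The algebra of bi-invariants in order four}
We rescale Merker's sixteen polynomials and group twelve of them in
triples. In his notation, on the right, the upper index is the weight.
\begin{equation}\label{names}
\boxed{
\begin{aligned}
(a_0,a_1,a_2)&=\big(\Lambda^3,\ \Lambda^5,\ \tfrac35\Lambda^7\big),
& x&=f_1',\\
(d_0,d_1,d_2)&=\big(D^6,\ \tfrac12D^8,\ 3N^{10}\big),
& M&=\tfrac15M^8,\\
(e_0,e_1,e_2)&=\big(\tfrac16E^{10},\ \tfrac1{10}L^{12},\
-\tfrac3{50}Q^{14}\big),
& R&=-\tfrac14R^{15},\\
(u_0,u_1,u_2)&=\big(-\tfrac1{60}U^{17},\ -\tfrac1{20}V^{19},\
\tfrac3{20}X^{21}\big),
& W&=W^{10}.
\end{aligned}}
\end{equation}
All are constructed in \S\S2--3. Throughout, $n\geqslant3$, and $W$ is
to be omitted when $n=3$. We use the lexicographic order given by
\[
a_0>a_1>a_2>d_0>d_1>d_2>M>e_0>e_1>e_2>R>u_0>u_1>u_2>W.
\]
A monomial in the fourteen generators other than $x$ and $W$ is {\sl
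standard} if it is divisible by none of the following $41$ monomials,
where $i,j\in\{0,1\}$ and $k,l\in\{0,1,2\}$:
\begin{equation}\label{LT}
\begin{gathered}
a_0a_2,\quad d_0d_2,\quad e_0e_2,\qquad
a_id_{j+1},\quad a_ie_{j+1},\quad d_ie_{j+1},\quad d_iu_{j+1},\\
a_kR,\quad a_ku_l,\quad d_kMR,\quad MR^2,\quad e_0u_2,\\
d_2e_0u_1,\quad d_2e_1u_1,\quad d_2e_1u_2,\quad d_2u_0u_2,\quad e_1^2u_2.
\end{gathered}
\end{equation}
These are the vertices of Merker's quadrants
$\square_1,\dots,\square_{41}$.

\begin{statement}{Theorem (Merker~\cite[\S11]{Mer10}).}
The algebra ${\sf UE}^n_4$ is generated by the
polynomials~\eqref{names}, and none of them is a polynomial in the
others. The ideal of relations between the restrictions to $\{x=0\}$ of
the generators other than $x$ has a reduced Gr\"obner basis of $41$
elements, with leading terms~\eqref{LT}. The products $x^oW^p\sigma$,
with $o,p\geqslant0$ and $\sigma$ standard, form a basis of
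${\sf UE}^n_4$.
\end{statement}

The syzygies are written out in \S4.

\subsection*{Schur bundles}
For a monomial $\pi$ in the generators, let $\ell(\pi)$ be the list of
its degrees in the jets of $f_1,\dots,f_n$. These degrees are tabulated
in \S7.

\begin{statement}{Theorem (Merker~\cite[\S\S11--12]{Mer10}).}
On a complex manifold $X$ of dimension $n$, the bundle
${\sf E}^n_{4,m}T_X^*$ has a natural filtration with\footnote{The symbol
${\rm Gr}^\bullet$ is left implicit in~\cite{Mer10}. Coordinate changes
act non-linearly on jets, and the decomposition is that of the graded
bundle, as in~\cite{Dem97,DMR10}.}
\[
{\rm Gr}^\bullet\,{\sf E}^n_{4,m}T_X^*\;\simeq\;
\bigoplus_{\substack{\pi=x^oW^p\sigma\ \text{\rm of weight}\ m\\
\sigma\ \text{\rm standard}}}\Gamma^{\ell(\pi)}\,T_X^*.
\]
The algebra ${\sf E}^n_4$ is generated by the polarizations
of~\eqref{names}, of which there are $2835$ for $n=4$ and $145$ for $n=3$.
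\end{statement}

\subsection*{Comparison with the original proof}
Merker runs three loops of an elimination algorithm. In each loop a
computer finds a Gr\"obner basis of the relations on $\{x=0\}$. Each
relation is then divided by a power of $x$, and the quotient is tested
for membership in the algebra obtained so far. Mutual independence is a
separate check.

Two observations replace all of this. First, the triples $a,d,e,u$ form
$2\times2$ matrices, and the last two are obtained from the first two by
matrix multiplication. This gives the syzygies together with their
remainders (\S\S3--4). Second, on $\{x=0\}$ the standard monomials can be
told apart by their degrees and by one order of vanishing (\S5). This
shows that no syzygy is missing, with no elimination and no use of
Buchberger's criterion. Mutual independence is then immediate.

The surrounding framework is borrowed. Reparametrization by $f_1^{-1}$ is
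used by Rousseau~\cite{Rou06}. The generators, the reduction in \S2, and
the idea of expressing restrictions to $\{x=0\}$ through five independent
quantities are in~\cite{Mer10}. The argument of \S6 is the stopping
criterion of van den Essen~\cite{Ess93}, which Merker also uses. We prove
each of these steps, assuming only classical facts about
${\sf GL}_n(\C)$. The case $n=2$, $\kappa=5$ and the Euler characteristic
calculations of~\cite{Mer10} are not treated here.

\section*{\S2.~Initial bi-invariants for jet level $\kappa=4$}\label{S2}

\subsection*{Reparametrizing by the first component}
Put $t:=-3f_1''$ and
\[
\Delta^{ij}_\nu:=f_1^{(i)}f_\nu^{(j)}-f_1^{(j)}f_\nu^{(i)}
\qquad(2\leqslant\nu\leqslant n).
\]
Let $\Delta^{ijk}$ be the determinant of the derivatives of orders
$i,j,k$ of $f_1,f_2,f_3$, and let
$W:=\det(f_j^{(i)})_{1\leqslant i,j\leqslant4}$. The chain rule is
triangular, so $W$ is an invariant of weight $10$.

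Where $x\neq0$, set $h:=f\circ f_1^{-1}$, so that $h_1(\zeta)=\zeta$.
Applying $x^{-1}\,d/d\zeta$ repeatedly gives
$h_\nu^{(\lambda)}=\Lambda^{2\lambda-1}_\nu/x^{2\lambda-1}$ for
$\lambda=2,3,4$, with
\begin{equation}\label{Lambda}
\begin{aligned}
\Lambda^3_\nu&=\Delta^{12}_\nu,\\
\Lambda^5_\nu&=t\,\Delta^{12}_\nu+x\,\Delta^{13}_\nu,\\
\Lambda^7_\nu&=\tfrac53t^2\Delta^{12}_\nu+\tfrac{10}3tx\,\Delta^{13}_\nu
+x^2\big(\Delta^{14}_\nu+4\Delta^{23}_\nu\big).
\end{aligned}
\end{equation}
The last line uses
$f_1'''\Delta_\nu^{12}=f_1''\Delta_\nu^{13}-x\Delta_\nu^{23}$. We drop
the index $\nu$ when it equals $2$.

\subsection*{Minors}
Consider the columns $\nu=2,3$. By the identity
$\Delta_2^{ij}\Delta_3^{ik}-\Delta_3^{ij}\Delta_2^{ik}
=f_1^{(i)}\Delta^{ijk}$, the three rows $\Delta^{12}_\nu$,
$\Delta^{13}_\nu$, $\Delta^{14}_\nu+4\Delta^{23}_\nu$ have the
$2\times2$ minors
\[
x\Delta^{123},\qquad x\Delta^{124}-\tfrac43t\Delta^{123},\qquad
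x\Delta^{134}+4f_1'''\Delta^{123}.
\]
Hence the three rows~\eqref{Lambda} have the minors $x^2D^6$, $x^2D^8$,
$x^2N^{10}$, where
\begin{equation}\label{D}
\begin{aligned}
D^6&=\Delta^{123},\\
D^8&=2t\,\Delta^{123}+x\,\Delta^{124},\\
N^{10}&=\tfrac13t^2\Delta^{123}
+x\big(t\,\Delta^{124}+4f_1'''\Delta^{123}+x\,\Delta^{134}\big).
\end{aligned}
\end{equation}
Define $a_k$ and $d_k$ by~\eqref{names}. Expanding a determinant with a
repeated column gives $\Lambda^3N^{10}-\Lambda^5D^8+\Lambda^7D^6=0$,
that is,
\begin{equation}\label{five}
a_0d_2-a_1d_1=5\,(a_1d_1-a_2d_0).
\end{equation}

We recall the classical description of unipotent invariants
(see~\cite{Pro07}). {\em The polynomials in the entries of a rectangular
matrix that are unchanged when a multiple of any column is added to a
later column form the algebra generated by the initial minors}, namely
the $k\times k$ minors taken in the first $k$ columns, for all $k$.

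\begin{statement}{Lemma.}
The polynomials $x,a_k,d_k,W$ are bi-invariants, and every bi-invariant
belongs to $\C[x^{\pm1},a_0,a_1,a_2,d_0,d_1,d_2,W]$.
\end{statement}

\begin{proof}
Let $H$ be the matrix $(h_\nu^{(\lambda)})$ with rows $\lambda=2,3,4$ and
columns $\nu=2,\dots,n$. Its initial minors are
\[
\frac{\Lambda^3}{x^3},\quad\frac{\Lambda^5}{x^5},\quad
\frac{\Lambda^7}{x^7},\qquad
\frac{D^6}{x^6},\quad\frac{D^8}{x^8},\quad\frac{N^{10}}{x^{10}},\qquad
\frac{W}{x^{10}}.
\]
Reparametrizing $f$ does not change $H$, and neither does adding a
multiple of $f_1$ to a later component. Adding a multiple of $f_\nu$,
$\nu\geqslant2$, to a later component performs the same operation on the
columns of $H$. This proves the first assertion.

If ${\sf P}$ is a bi-invariant of weight $m$, then
${\sf P}(j^4f)=x^m{\sf P}(j^4h)$. Replacing each $h_\nu$,
$\nu\geqslant2$, by $h_\nu-h_\nu'(0)h_1$ shows that ${\sf P}(j^4h)$ is a
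polynomial in $H$ alone. It is invariant under the column operations, so
it is a polynomial in the initial minors.
\end{proof}

\section*{\S3.~Sixteen bi-invariants and four matrices}\label{S3}

\subsection*{Construction}
Write $|_0$ for restriction to $\{x=0\}$, and put $\alpha:=a_0|_0$ and
$\delta:=d_0|_0$. Both are nonzero polynomials. By~\eqref{Lambda}
and~\eqref{D} we have $a_k|_0=\alpha t^k$ and $d_k|_0=\delta t^k$. Set
\[
\bA:=\begin{pmatrix}a_0&a_1\\a_1&a_2\end{pmatrix},\quad
\bD:=\begin{pmatrix}d_0&d_1\\d_1&d_2\end{pmatrix},\quad
\bJ:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\tau:=\begin{pmatrix}1\\t\end{pmatrix}.
\]
For every $2\times2$ matrix $\bZ$, the adjugate formula reads
\begin{equation}\label{adj}
\bZ\bJ\bZ\tr\bJ=\bJ\bZ\bJ\bZ\tr=-(\det\bZ)\,{\rm Id}.
\end{equation}

From~\eqref{Lambda} we get $\det\bA=x^2M$, where
\[
M:=\tfrac35\,\Delta^{12}\big(\Delta^{14}+4\Delta^{23}\big)
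-\big(\Delta^{13}\big)^2.
\]
Since $\bA|_0=\alpha\,\tau\tau\tr$, $\bD|_0=\delta\,\tau\tau\tr$ and
$\tau\tr\bJ\tau=0$, both $\det\bD$ and $\bA\bJ\bD$ are divisible by $x$.
The $(i,j)$ entry of $\bA\bJ\bD$ is $a_id_{j+1}-a_{i+1}d_j$, for
$i,j\in\{0,1\}$. In view of~\eqref{five}, we may therefore define
polynomials $R,e_0,e_1,e_2$ by
\[
\det\bD=xR,\qquad \bA\bJ\bD=x\,\bE,\qquad
\bE=\begin{pmatrix}e_0&5e_1\\e_1&5e_2\end{pmatrix}.
\]
By~\eqref{adj}, $\bA\bJ\bE=x^{-1}\bA\bJ\bA\bJ\bD=-xM\bD$. Thus
$\tau\tr\bJ\bE|_0=0$, and $\bD\bJ\bE$ is divisible by $x$. It is also
symmetric, being equal to $x^{-1}\bD\bJ\bA\bJ\bD$. So we may define
polynomials $u_0,u_1,u_2$ by
\[
\bD\bJ\bE=x\,\bU,\qquad
\bU=\begin{pmatrix}u_0&u_1\\u_1&u_2\end{pmatrix}.
\]
Each new polynomial is a bi-invariant divided by a power of $x$, hence
is a bi-invariant.

\begin{statement}{Lemma.}
For all column vectors $v,w\in\C^2$:
\[
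\boxed{
\begin{gathered}
\det\bA=x^2M,\quad\det\bD=xR,\quad\det\bE=xMR,\quad\det\bU=MR^2,\\
\bA\bJ\bD=x\,\bE,\qquad\bA\bJ\bE=-xM\,\bD,\qquad\bD\bJ\bE=x\,\bU,\\
\bD\bJ\bU=-R\,\bE,\qquad\bE\bJ\bD=-R\,\bA,\qquad\bE\bJ\bU=MR\,\bD,\\
(v\tr\bA v)(w\tr\bU w)+(v\tr\bE w)^2+M\,(v\tr\bD w)^2=0.
\end{gathered}}
\]
\end{statement}

\begin{proof}
We already have $\det\bA$, $\det\bD$ and the second line. Taking
determinants in that line gives $\det\bE$ and $\det\bU$. For the third
line, apply~\eqref{adj} to
\[
x\,\bD\bJ\bU=(\bD\bJ\bD\bJ)\bE,\quad
x\,\bE\bJ\bD=\bA(\bJ\bD\bJ\bD),\quad
x\,\bE\bJ\bU=-(\bE\bJ\bE\tr\bJ)\bD,
\]
where the last equality uses $x\bU=x\bU\tr=-\bE\tr\bJ\bD$. Finally, take
$z:=\bJ\bD w$ in Gram's identity
\[
(v\tr\bA v)(z\tr\bA z)-(v\tr\bA z)^2=(\det\bA)\,(v\tr\bJ z)^2.
\]
Here $z\tr\bA z=-x^2\,w\tr\bU w$, $v\tr\bA z=x\,v\tr\bE w$ and
$v\tr\bJ z=-v\tr\bD w$. Division by $-x^2$ gives the fourth line.
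\end{proof}

\subsection*{Identification with Merker's generators}
The definitions in~\cite{Mer10} are
\[
\begin{aligned}
x^2M^8&=3\Lambda^3\Lambda^7-5\Lambda^5\Lambda^5,
& xR^{15}&=D^8D^8-12D^6N^{10},\\
xE^{10}&=3\Lambda^3D^8-6\Lambda^5D^6,
& xU^{17}&=4D^8E^{10}+3\Lambda^3R^{15},\\
xL^{12}&=5\Lambda^3N^{10}-\Lambda^7D^6,
& xV^{19}&=8N^{10}E^{10}+\Lambda^5R^{15},\\
xQ^{14}&=\Lambda^7D^8-10\Lambda^5N^{10},
& xX^{21}&=4D^8Q^{14}-5\Lambda^7R^{15}.
\end{aligned}
\]
Substitution gives~\eqref{names}. For $U^{17},V^{19},X^{21}$ one first
eliminates $a_kR$ by means of $\bE\bJ\bD=-R\bA$.

\section*{\S4.~Forty-one syzygies}\label{S4}

Let $B\subset{\sf UE}^n_4$ be the algebra generated by~\eqref{names}.
The sign $\equiv$ denotes congruence modulo $xB$. For $y=d$ or $e$, put
$(yy)_s:=y_{\lfloor s/2\rfloor}\,y_{\lceil s/2\rceil}$.

\begin{statement}{Lemma.}
The following congruences hold for $i,j\in\{0,1\}$ and
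$k,l\in\{0,1,2\}$. The last column counts them.
\[
\begin{array}{lrcllr}
{\rm(S1)}&y_0y_2&\equiv&y_1^2&y=a,\,d,\,e&3\\[2pt]
{\rm(S2)}&y_iz_{j+1}&\equiv&y_{i+1}z_j&yz=ad,\,ae,\,de&12\\[2pt]
{\rm(S3)}&d_iu_{j+1}&\equiv&d_{i+1}u_j-5^je_{i+j}R&&4\\[2pt]
{\rm(S4)}&a_{i+j}R&\equiv&4\,d_{i+1}e_j&i\geqslant j&3\\[2pt]
{\rm(S5)}&d_{i+j}MR&\equiv&e_iu_{j+1}-5e_{i+1}u_j&i\geqslant j&3\\[2pt]
{\rm(S6)}&e_0u_2&\equiv&6e_1u_1-5e_2u_0&&1\\[2pt]
{\rm(S7)}&MR^2&\equiv&u_0u_2-u_1^2&&1\\[2pt]
{\rm(S8)}&a_ku_l&\equiv&-5^l(ee)_{k+l}-M\,(dd)_{k+l}&&9\\[2pt]
{\rm(S9)}&d_2e_iu_{j+1}&\equiv&e_{i+1}(d_2u_j-5^je_{j+1}R)
&i\geqslant j&3\\[2pt]
{\rm(S10)}&d_2u_0u_2&\equiv&d_2u_1^2+R\,(e_1u_2-5e_2u_1)&&1\\[2pt]
{\rm(S11)}&e_1^2u_2&\equiv&e_2(6e_1u_1-5e_2u_0)&&1
\end{array}
\]
Their leading terms are their left-hand sides, which are the
monomials~\eqref{LT}.
\end{statement}

\begin{proof}
We read off the entries of the boxed identities of \S3. The first line
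gives (S1) and (S7), and the second gives (S2). The third line says that
\begin{align*}
d_iu_{j+1}-d_{i+1}u_j&=-5^je_{i+j}R,\\
e_jd_{i+1}-5e_{j+1}d_i&=-a_{i+j}R,\\
e_iu_{j+1}-5e_{i+1}u_j&=d_{i+j}MR.
\end{align*}
These give (S3), then (S4) with the help of (S2), and then (S5).
Equating the two expressions for $d_1MR$ gives (S6).

In the fourth line take $v=(1,\xi)\tr$ and $w=(1,\eta)\tr$. By (S1),
$y_py_q\equiv(yy)_{p+q}$ for $y=d,e$. So the coefficient of
$\xi^k\eta^l$, divided by $\binom2k\binom2l$, gives (S8).

For (S9), write $d_2e_iu_{j+1}\equiv e_{i+1}\cdot d_1u_{j+1}$ by (S2),
and apply (S3). For (S10), write $d_2u_0u_2\equiv(d_1u_1+e_1R)u_2$ by
(S3), and apply (S3) to $d_1u_2$. For (S11), write
$e_1^2u_2\equiv e_2\cdot e_0u_2$ by (S1), and apply (S6). The leading
terms are visible from the table.
\end{proof}

\section*{\S5.~Independence of the standard monomials}\label{S5}

\subsection*{Restriction to $\{f_1'=0\}$}
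Put $\varepsilon:=e_0|_0$ and $\mu:=M|_0$. By (S2), (S4) and (S8),
\begin{equation}\label{values}
\boxed{
\begin{gathered}
a_k|_0=\alpha t^k,\qquad d_k|_0=\delta t^k,\qquad
e_k|_0=\varepsilon t^k,\qquad M|_0=\mu,\\
R|_0=\frac{4t\delta\varepsilon}{\alpha},\qquad
u_k|_0=-\frac{t^k}{\alpha}\big(5^k\varepsilon^2+\mu\delta^2\big).
\end{gathered}}
\end{equation}
The polynomials $t,\alpha,\mu,\delta,\varepsilon,W|_0$ are algebraically
independent. Indeed,
$e_0=\frac12\Delta^{12}\Delta^{124}-\Delta^{13}\Delta^{123}$
by~\eqref{Lambda} and~\eqref{D}. So these six polynomials involve,
respectively, the variables
\[
f_1'',\quad f_2',\quad f_2''',\quad f_3''',\quad f_3'''',\quad f_4'''',
\]
with the nonzero coefficients
$-3,\ -f_1'',\ \frac{12}5\alpha f_1'',\ \alpha,\ \frac12\alpha^2,\ \delta$,
and each variable is absent from the preceding polynomials. We may
therefore treat $\alpha,t,\delta,\varepsilon,\mu$ as indeterminates.

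\subsection*{Shape of a standard monomial}
Let $\sigma$ be standard. Denote by $n_a,n_d,n_e,n_u$ its degrees in the
four triples, by $s$ the sum of the lower indices of all its factors, and
by $g$ and $r$ the exponents of $M$ and $R$.

\smallskip\noindent{\bf (a)}
{\em If $n_a>0$, then $n_u=r=0$.} Indeed $a_ku_l$ and $a_kR$ are
forbidden by~\eqref{LT}.

\smallskip\noindent{\bf (b)}
{\em Either $g=0$ or $r\leqslant1$. If $n_d>0$, then $gr=0$.} Indeed
$MR^2$ and $d_kMR$ are forbidden.

\smallskip\noindent{\bf (c)}
{\em If $n_a+n_d>0$, then $\sigma$ is determined by
$n_a,n_d,n_e,n_u,s,g,r$.}

\smallskip
To prove (c), order the letters as $a,d,e,u$. We claim that $\sigma$ has
no factor $y_0y_2$, and no factor $y_iz_{j+1}$ with $y$ before $z$ and
$i,j\in\{0,1\}$. The only such products missing from~\eqref{LT} are
\[
e_0u_1,\qquad e_1u_1,\qquad e_1u_2,\qquad u_0u_2.
\]
If one of them divides $\sigma$, then $n_a=0$ by (a), so $\sigma$
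contains some $d_k$. As $d_iu_{j+1}$ is forbidden, $k=2$. But the product
of $d_2$ with each of these four monomials is forbidden. This proves the
claim.

Consequently, a letter can carry a positive index only if all factors
with earlier letters have index $2$. The index sum of the $a$'s is thus
$s_a=\min(s,2n_a)$, that of the $d$'s is $\min(s-s_a,2n_d)$, and so on.
Finally, a monomial in $y_0,y_1,y_2$ not divisible by $y_0y_2$ is
determined by its degree and its index sum. This proves (c).

\smallskip
The pairs $(g,r)$ with $g=0$ or $r\leqslant1$ can be listed as follows:
\begin{equation}\label{pairs}
\begin{array}{c|ccccccccc}
(g,r)&\cdots&(0,2)&(0,1)&(0,0)&(1,1)&(1,0)&(2,1)&(2,0)&\cdots\\ \hline
2g-r&\cdots&-2&-1&0&1&2&3&4&\cdots\\
g-r&\cdots&-2&-1&0&0&1&1&2&\cdots
\end{array}
\end{equation}
Such a pair is determined by $2g-r$. Moreover, at a pair with $gr=0$, the
value of $g-r$ is strictly larger than at every earlier pair.

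\begin{statement}{Proposition.}
The polynomials $(W^p\sigma)|_0$, with $p\geqslant0$ and $\sigma$
standard, are linearly independent.
\end{statement}

\begin{proof}
Since $W|_0$ is transcendental over
$\C(\alpha,t,\delta,\varepsilon,\mu)$, it suffices to treat the
$\sigma|_0$. Suppose that some of them satisfy a linear relation with
nonzero coefficients. The values~\eqref{values} are homogeneous for each
of the four gradings below, and $\sigma|_0$ has degrees
\[
\begin{aligned}
\deg_\alpha&=n_a-(n_u+r),
&\qquad\deg_\delta+\deg_\varepsilon&=n_d+n_e+2(n_u+r),\\
\deg_t&=s+r,
&\deg_\delta-2\deg_\mu&=n_d-(2g-r).
\end{aligned}
\]
We may assume that the relation is homogeneous. By (a), $\deg_\alpha$
determines both $n_a$ and $n_u+r$. So all terms share the five numbers
\[
n_a,\qquad n_u+r,\qquad s+r,\qquad n_d+n_e,\qquad n_d-(2g-r).
\]
Within the relation, $n_d$ therefore determines $(g,r)$,
by~\eqref{pairs}, and then also $n_e$, $n_u$ and $s$.

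Suppose first that the largest value of $n_d$ is positive. By (c),
exactly one term attains it, and by (b) this term has $gr=0$. The other
terms have earlier pairs in~\eqref{pairs}, hence smaller $g-r$. But the
degree of $\sigma|_0$ as a polynomial in $\mu$ is
\[
g+n_u=(g-r)+(n_u+r).
\]
So one term has larger degree in $\mu$ than all the others, which is
impossible.

Hence $n_d=0$ in every term, and all terms share $n_a,n_e,n_u,s,g,r$. If
$n_a>0$, then by (c) there is only one term, which is again impossible.
So the terms have the form
\[
\sigma=e_0^{p_0}e_1^{p_1}e_2^{p_2}\;u_0^{q_0}u_1^{q_1}u_2^{q_2}\;M^gR^r.
\]
Put $c:=2p_0+p_1$. Since $e_0u_2$ and $e_1^2u_2$ are forbidden, either
$q_2=0$ or $c\leqslant1$. Thus $(q_2,c)$ is itself one of the
pairs~\eqref{pairs}, and it is determined by
\[
2q_2-c=s-2n_e-q_1.
\]
So $q_1$ determines $q_2$ and $c$. It then determines $q_0$, and also
$p_0,p_1,p_2$ because $e_0e_2$ is forbidden. In other words, distinct
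terms have distinct exponents $q_1$. By~\eqref{values}, $q_1$ is the
exact multiplicity of the irreducible polynomial
$5\varepsilon^2+\mu\delta^2$ in $\sigma|_0$. The term with the smallest
$q_1$ cannot cancel, a contradiction.
\end{proof}

\section*{\S6.~Generation and normal form}\label{S6}

\begin{proof}[Proof of the first theorem]
{\em Basis of $B$.} Divide a weighted homogeneous element of $B$ by
(S1)--(S11). This writes it as a linear combination of the $W^p\sigma$,
plus $xb$ with $b\in B$ of smaller weight. By induction on the weight,
the products $x^oW^p\sigma$ span $B$. They are linearly independent:
divide a relation by the lowest power of $x$ that occurs, set $x=0$, and
apply the Proposition.

\smallskip
{\em Generation.} If $b\in B$ and $b|_0=0$, the Proposition shows that
the expansion of $b$ in this basis has no term with $o=0$, so that
$b\in xB$. Now let ${\sf P}$ be a bi-invariant. By \S2, there is a least
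$N\geqslant0$ with $x^N{\sf P}\in B$. If $N$ were positive, $x^N{\sf P}$
would vanish on $\{x=0\}$, and we would get $x^{N-1}{\sf P}\in B$. Hence
$N=0$, and
\[
\boxed{{\sf UE}^n_4=B.}
\]

{\em Gr\"obner basis.} Divide any relation between the restricted
generators by (S1)--(S11). The remainder is a linear relation between the
$(W^p\sigma)|_0$, so it is zero. Thus the $41$ syzygies form a Gr\"obner
basis. No monomial in~\eqref{LT} divides another, so the reduced basis
has the same $41$ leading terms. To obtain it, rewrite the right-hand
sides of the cases $(i,j)=(0,1)$ of (S2) and (S3) using the cases
$(1,0)$. All other right-hand sides are already standard.

\smallskip
{\em Mutual independence.} The generator $x$ has smaller weight than all
the others, so it is not a polynomial in them. If another generator were
a polynomial in the remaining ones, setting $x=0$ would give a relation
with a nonzero linear term. This is impossible, because the $41$ syzygies
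generate the ideal of relations and have no terms of degree less than $2$.
\end{proof}

\section*{\S7.~Schur bundle decomposition of ${\sf E}^n_{4,m}T_X^*$}
\label{S7}

\subsection*{Highest weights}
The definitions of \S\S2--3 give the following weights and degrees
$\ell$. Trailing zeros are omitted, and both quantities are additive on
products.
\[
\begin{array}{c|c|l}
&\text{weight}&\ell\\ \hline
a_k&3+2k&(1+k,1)\\
d_k&6+2k&(1+k,1,1)\\
e_k&10+2k&(2+k,2,1)\\
u_k&17+2k&(3+k,3,2)
\end{array}
\qquad\qquad
\begin{array}{c|c|l}
&\text{weight}&\ell\\ \hline
x&1&(1)\\
M&8&(2,2)\\
R&15&(3,2,2)\\
W&10&(1,1,1,1)
\end{array}
\]

\begin{proof}[Proof of the second theorem]
Let $V:=(\C^n)^*$. A finite-dimensional polynomial representation of
${\sf GL}(V)$ is a direct sum of Schur modules $\Gamma^\ell V$, and the
multiplicity of $\Gamma^\ell V$ is the dimension of the space of highest
weight vectors of weight $\ell$ (see~\cite{FH91}). The first theorem
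therefore gives
\[
{\sf E}^n_{4,m}\simeq\bigoplus_\pi\,\Gamma^{\ell(\pi)}V,
\]
where $\pi$ runs over the products $x^oW^p\sigma$ of weight $m$.

Reparametrizations act linearly on jets, so ${\sf E}^n_{4,m}$ is graded
by the ordinary degree in the jet variables. A change of chart on $X$
replaces $f^{(\lambda)}$ by its image under the Jacobian matrix, plus
terms of degree at least $2$. For each $N$, the invariants having no term
of degree less than $N$ thus form a subbundle, and on the successive
quotients only the Jacobian matrix acts. The graded bundle is therefore
the one associated with the representation ${\sf E}^n_{4,m}$, which
proves the decomposition.

The orbit of a generator spans a copy of $\Gamma^\ell V$. This module is
a quotient of $\bigwedge^{c_1}V\otimes\cdots\otimes\bigwedge^{c_q}V$,
where $c_1,\dots,c_q$ are the column lengths of the diagram of $\ell$.
The {\sl polarizations} of the generator are the images of the
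$\prod_i\binom n{c_i}$ basis tensors. Together they generate a
${\sf GL}_n(\C)$-stable subalgebra of ${\sf E}^n_4$. It contains every
highest weight vector, so it is all of ${\sf E}^n_4$. Counting first the
triples $a,d,e,u$ and then $x,M,R,W$, we find
\[
(6+4+24+96)(1+4+16)+4+36+64+1=\fbox{\bf 2835}
\]
polarizations for $n=4$, and $(3+1+3+3)(1+3+9)+3+9+3=145$ for $n=3$.
\end{proof}

\end{document}
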